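\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amsthm}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{clm}[pro]{Claim}
\newtheorem{cor}[pro]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[pro]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\br}{\operatorname{br}}
\newcommand{\sbr}{\operatorname{sb}}

\title{Barriers and the Superbridge Index of Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A knot of bridge index $b$ is known to have superbridge index at most $3b-1$. We show that this bound is attained for every $b \ge 2$, because a complicated gluing along the bridge sphere is a barrier to braids on fewer than $2b-1$ strands.
\end{abstract}

\maketitle

\section{Introduction}

Take a knot in $b$-bridge position, cut along the bridge sphere, and reglue by the $n$th power of a pseudo-Anosov map that fixes each puncture. The resulting knot $K_n$ can always be drawn so that one height function has only $b$ maxima. What about all the other height functions? One expects that an efficient picture of $K_n$ must run $2b-1$ strands through a thin tube and braid them there. The tube cannot stay close to a plane, since the braiding strands would cross that plane many times. So some plane cuts across the tube three times, and meets the knot in at least $6b-3$ points. The height function normal to this plane then has at least $3b-1$ maxima.

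The invariant that records the worst direction is the {\it superbridge index} $\sbr(K)$ of Kuiper \cite{Kuiper}. He showed that it exceeds the bridge index $\br(K)$ for non-trivial knots, and that the $(p,q)$-torus knot with $p<q$ has superbridge index $\min\{2p,q\}$. Furstenberg, Li and Schneider \cite{FLS} proved that $\sbr(K) \le 5\br(K)-3$. Adams et al.\ \cite{Adams} improved this to $3\br(K)-1$, which leaves the problem of finding the best possible bound. As far as we know, no knot has been shown to satisfy $\sbr(K)>2\br(K)$, and in particular no 2-bridge knot has been shown to have superbridge index 5. Our main result, Theorem \ref{t:Main}, solves the problem. For every $b \ge 2$ there are infinitely many knots with
\[\br(K)=b \qquad \mbox{and} \qquad \sbr(K)=3b-1.\]

The difficulty with the heuristic above is that the braiding might be shared among several tubes, each carrying fewer strands. We exclude this by the principle of Bachman's paper \cite{Barriers}: a complicated gluing creates a long product region, and such a region is a barrier to surfaces of low genus. Our gluing surface is compressible and our surfaces are not topologically minimal, so the theorem of \cite{Barriers} does not apply as it stands. We use the geometric form of the principle, which goes back to Lackenby \cite{LackenbyAmalgam}. The observation that a surface enclosing much of a product region must have two sheets there is due to Hass, Thompson and Thurston \cite{HTT}. Johnson and Tomova \cite{JT} used a combinatorial version of it to study the flipping of bridge spheres.

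The proof compares two estimates on a quantity $\ell_k(K)$. This is the least number of cups, caps and boxes needed to draw $K$, where a box may contain any braid on at most $k$ strands. In Section \ref{s:Small} we show that if $2\sbr(K)<3(k+1)$, then $\ell_k(K)$ is bounded in terms of $\sbr(K)$. The plane that cuts the tube three times is supplied by Ky Fan's form of the Borsuk--Ulam theorem. In Section \ref{s:Barrier} we show that $\ell_{2b-2}(K_n)$ tends to infinity. For this we pass to the 3-fold branched cover, where the product region is provided by work of Namazi and Souto \cite{NS}. A box gives a family of surfaces whose genus is too small to sweep across that region.

The estimate of Section \ref{s:Small} applies to all knots. Jeon and Jin \cite{JeonJin} showed that only finitely many knots have superbridge index 3. There are infinitely many of superbridge index 4, but we show in Corollary \ref{c:Four} that they have diagrams with a bounded number of twist regions. It follows that almost all 2-bridge knots have superbridge index exactly 5.

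\section{Superbridge index and box presentations.}

We begin with the definitions, and with the known results needed for the first half of the proof. A {\it conformation} of a knot $K$ is a regular $C^1$ embedding $\gamma:S^1 \to \R^3$ that represents $K$. We also write $\gamma$ for its image. For a unit vector $v$, let $b_v(\gamma)$ be the number of components of the set of local maxima of $v \cdot \gamma$.

\begin{dfn}
The {\it bridge index} and {\it superbridge index} of $K$ are
\[\br(K)=\min_\gamma \min_v b_v(\gamma), \qquad \sbr(K)=\min_\gamma \sup_v b_v(\gamma),\]
where $\gamma$ ranges over the conformations of $K$.
\end{dfn}

Polygonal conformations give the same invariants, as one sees by rounding corners and by inscribing polygons.

\begin{thm}[\cite{Adams}]
\label{t:Upper}
Every knot satisfies $\sbr(K) \le 3\br(K)-1$.
\end{thm}

\begin{dfn}
Let $k \ge 2$. A {\it $k$-presentation} of $K$ is a diagram of $K$ that is a vertical stack of tangles. Each tangle consists of vertical strands together with exactly one of the following:
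\begin{enumerate}
	\item a cup,
	\item a cap, or
	\item a {\it box}, which contains an arbitrary braid on at most $k$ adjacent strands.
\end{enumerate}
We let $\ell_k(K)$ denote the least number of tangles in a $k$-presentation of $K$.
\end{dfn}

A single crossing is a box, so $\ell_k(K)$ is finite. When $k=2$ the boxes are twist regions.

\begin{thm}[Ky Fan \cite{Fan}]
\label{t:Fan}
Let $C_1,\dots,C_N$ be closed subsets of the sphere $S^d$, such that $C_i \cap (-C_i)=\emptyset$ for each $i$ and the sets $\pm C_i$ cover $S^d$. Then there are indices $i_0<i_1<\dots<i_d$ such that
\[C_{i_0} \cap (-C_{i_1}) \cap \dots \cap (-1)^d C_{i_d} \ne \emptyset.\]
\end{thm}

We will apply this theorem to the space of all planes, so we need a conformation that is well behaved with respect to every plane.

\begin{lem}
\label{l:Analytic}
Let $K$ be a non-trivial knot with $\sbr(K) \le m$. Then $K$ has a real analytic conformation $\gamma$ such that $b_v(\gamma) \le m$ for all $v$, and every plane meets $\gamma$ in at most $2m$ points.
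\end{lem}

\begin{proof}
Choose a conformation $\gamma_0$ with $b_v(\gamma_0) \le m$ for all $v$. Then each function $v \cdot \gamma_0'$ changes sign at most $2m$ times around the circle. Let $\gamma$ be the convolution of $\gamma_0$ with the kernel $(1+\cos \theta)^j$, normalized to have integral one. This is a trigonometric polynomial. For large $j$ it is $C^1$-close to $\gamma_0$, and so is a conformation of $K$. By a theorem of P\'olya and Schoenberg \cite{PS}, convolution with this kernel does not increase the number of sign changes of a periodic function. Thus $v \cdot \gamma'$ changes sign at most $2m$ times.

Since $K$ is non-trivial, $\gamma$ lies in no plane, and the analytic function $v \cdot \gamma$ is not constant. The circle is therefore a union of at most $2m$ half-open arcs on which $v \cdot \gamma$ is strictly monotone. Both conclusions follow.
\end{proof}

\section{Knots with small superbridge index.}
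\label{s:Small}

Throughout this section $m$ and $k \ge 2$ are integers with
\begin{equation}
\label{e:mk}
2m<3(k+1),
\end{equation}
and $K$ is a non-trivial knot with $\sbr(K) \le m$. The word {\it bounded} will mean bounded by a function of $m$. Our goal is to show that $\ell_k(K)$ is bounded.

Let $\gamma$ be given by Lemma \ref{l:Analytic}. Choose coordinates $(x,y,z)$ so that $z$ is a Morse function on $\gamma$. It has at most $2m$ critical points. A compact interval $I$ of heights is {\it regular} if it contains no critical value. In this case $\gamma \cap (\R^2 \times I)$ is a braid with at most $2m$ {\it strands}, each the graph of a map $I \to \R^2$.

\begin{dfn}
Let $A$ be a set of strands over a regular interval $I$, and let $J \subset I$ be a compact subinterval. Write $A(J)$ for the part of these strands in $\R^2 \times J$. We say $A$ {\it splits over $J$} if there is a plane that is disjoint from $A(J)$ and has points of $A(J)$ on both sides.
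\end{dfn}

\begin{lem}
\label{l:FewUnsplit}
Let $A$ be a set of $k+1$ strands over a regular interval $I$. Suppose $J_1,\dots,J_N$ are subintervals of $I$ of positive length with disjoint interiors, and $A$ splits over none of them. Then $N \le 4m$.
\end{lem}

\begin{proof}
Number the intervals in increasing order, and suppose $N>4m$. Let $S^3$ be the unit sphere in the 4-dimensional vector space of affine functions on $\R^3$. The zero set of any $h \in S^3$ is a plane or is empty, so it contains at most $2m$ points of $\gamma$. Each point lies in at most two of the sets $A(J_i)$. Hence there is an $i$ for which $h$ has no zero on $A(J_i)$. As $A$ does not split over $J_i$, the function $h$ has constant sign on $A(J_i)$.

By compactness of $S^3$ there is then an $\epsilon>0$ such that the closed sets
\[C_i=\{h \in S^3 : h \ge \epsilon \mbox{ on } A(J_i)\},\]
together with their negatives, cover $S^3$. Theorem \ref{t:Fan} gives a function $h$ and indices $i_0<i_1<i_2<i_3$ such that the signs of $h$ on $A(J_{i_0}),\dots,A(J_{i_3})$ are $+,-,+,-$. So $h$ vanishes at least three times on each strand of $A$. The plane $h=0$ thus meets $\gamma$ in at least $3(k+1)$ points. By (\ref{e:mk}), this contradicts Lemma \ref{l:Analytic}.
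\end{proof}

\begin{dfn}
A regular interval $J$ is {\it clustered} if the strands over $J$ can be partitioned into sets of at most $k$ strands, called {\it clusters}, whose convex hulls in $\R^3$ are pairwise disjoint.
\end{dfn}

\begin{lem}
\label{l:Clustered}
Every regular interval can be subdivided into a bounded number of clustered intervals.
\end{lem}

\begin{proof}
Let $I=[t_0,t_*]$ be regular, and let $A$ be a set of $k+1$ strands over $I$. If $A$ splits over an interval, then it splits over every subinterval, and over every slightly larger interval. It also splits over a neighborhood of any one height, as we see by using a vertical plane. So long as $t_i<t_*$, define
\[t_{i+1}=\sup\{t \le t_* : A \mbox{ splits over } [t_i,t]\}.\]
Then $t_{i+1}>t_i$, and if $t_{i+1}<t_*$ then $A$ does not split over $[t_i,t_{i+1}]$. By Lemma \ref{l:FewUnsplit} we reach $t_*$ in at most $4m+1$ steps. Cutting each $[t_i,t_{i+1}]$ just below $t_{i+1}$ gives a subdivision of $I$ into at most $8m+2$ intervals over which $A$ splits.

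There are at most $2^{2m}$ choices of $A$. The common refinement of the corresponding subdivisions has a bounded number of intervals. Let $J$ be one of them, and for each $A$ choose a plane $P_A$ that splits $A$ over $J$. These planes meet $\gamma$ in a bounded number of points. Remove from $J$ a short interval about the height of each such point. If the removed intervals are short enough then they are clustered, with each strand forming its own cluster.

Over each remaining interval the strands miss all of the planes $P_A$. Put two strands in the same cluster if they lie in the same component of $\R^3 \setminus \bigcup_A P_A$. These components are convex, so the clusters have disjoint convex hulls. No cluster contains a set $A$ of $k+1$ strands, because $P_A$ separates two strands of $A$.
\end{proof}

We read off braids by projecting to the $xz$-plane. Call a configuration of points in $\R^2$ {\it generic} if its points have distinct $x$-coordinates.

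\begin{lem}
\label{l:Boxes}
Suppose $J$ is clustered, and the strands meet the top and bottom of $\R^2 \times J$ in generic configurations. Then the braid over $J$ is a product of a bounded number of braids, each supported on at most $k$ adjacent strands.
\end{lem}

\begin{proof}
Call a path of configurations {\it linear} if each point moves with constant velocity. In a linear path between generic configurations, two given points have the same $x$-coordinate at most once. Such a path therefore represents a braid with at most $\binom{2m}{2}$ crossings.

Identify $J$ with $[0,1]$, and write the strands as the graphs of maps $p_i:J \to \R^2$. Choose one strand in each cluster. Let $a_i:J \to \R^2$ be the affine path with the same endpoints as the chosen strand in the cluster of $p_i$. The graph of $a_i$ lies in the convex hull of that cluster. For $0<\epsilon \le 1$, so does the graph of
\[p_i^\epsilon=a_i+\epsilon(p_i-a_i).\]
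Within a cluster we have $p_i^\epsilon-p_j^\epsilon=\epsilon(p_i-p_j)$. Hence the paths $p_i^\epsilon$ form a braid $p^\epsilon$ for each $\epsilon$. As $\epsilon$ varies, the endpoints of $p^\epsilon$ move linearly. So the original braid is the product of a linear path, the braid $p^\epsilon$, and another linear path.

Paths $a_i$ that belong to different clusters have disjoint graphs. Thus, for small $\epsilon$, the points
\[q_i(s,t)=a_i(t)+\epsilon\big(p_i(s)-a_i(s)\big)\]
are distinct for every $(s,t) \in [0,1]^2$. For small $\epsilon$ they also form generic configurations at the corners of this square. The diagonal of the square gives $p^\epsilon$, which is therefore the product of the paths $q(s,0)$ and $q(1,t)$. The second of these is linear. In the first, each cluster moves inside a small disk about its point $a_i(0)$, and these disks have disjoint projections to the $x$-axis. So the first path is a product of at most $2m$ braids, each on at most $k$ adjacent strands. Each crossing of the three linear paths is a braid on two adjacent strands, and the lemma follows.
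\end{proof}

\begin{thm}
\label{t:Bounded}
For each $m$ there is a constant $C(m)$ with the following property. If $k \ge 2$ and $2m<3(k+1)$, then every knot $K$ with $\sbr(K) \le m$ satisfies $\ell_k(K) \le C(m)$.
\end{thm}

\begin{proof}
We may assume $K$ is non-trivial, and use the conformation $\gamma$ above. Rotate about the $z$-axis so that $\gamma$ meets each critical level in a generic configuration. In a thin slab about such a level, $\gamma$ is then a tangle made of vertical strands, cups and caps, lying side by side. There are at most $2m$ cups and caps in all.

By Lemma \ref{l:Clustered}, the regular intervals between these slabs can be subdivided into a bounded number of clustered intervals. After a slight further rotation about the $z$-axis, the configurations at all of their endpoints are generic. Now apply Lemma \ref{l:Boxes} to each of them.
\end{proof}

\begin{cor}
\label{c:Four}
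There is a constant $c$ such that:
\begin{enumerate}
	\item Every knot of superbridge index at most 4 has a diagram with at most $c$ twist regions. If it is hyperbolic, then its volume is at most $c$.
	\item Every 2-bridge knot whose standard alternating diagram has more than $c$ twist regions has superbridge index 5.
\end{enumerate}
In particular, among the 2-bridge knots with $n$ crossings, the proportion with superbridge index 5 tends to one as $n \to \infty$.
\end{cor}

\begin{proof}
Apply Theorem \ref{t:Bounded} with $m=4$ and $k=2$ to bound the number of twist regions. By \cite{LackenbyVolume}, the volume of a hyperbolic knot is bounded above by a linear function of the number of twist regions in any diagram. This proves (1).

A 2-bridge knot that is not a torus knot is hyperbolic. By \cite{LackenbyVolume} again, its volume is bounded below by an increasing linear function of the number of twist regions in its standard alternating diagram. After increasing $c$, statement (2) therefore follows from (1) and Theorem \ref{t:Upper}. Finally, the number of standard diagrams with $n$ crossings and at most $c$ twist regions grows polynomially in $n$, while the number of 2-bridge knots with $n$ crossings grows exponentially \cite{ES}.
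\end{proof}

\section{Complicated bridge spheres}
\label{s:Barrier}

Fix $b \ge 2$ and an oriented knot $K_0 \subset S^3$ in $b$-bridge position. The unknot will do. The bridge sphere $\Sigma$ has $2b$ punctures, and it divides $S^3$ into balls $V$ and $W$, each containing $b$ trivial arcs. Let $\psi$ be an orientation preserving pseudo-Anosov map of the punctured sphere that fixes each puncture. Let $K_n$ be the knot obtained by gluing $W$ to $V$ by $\psi^n$. Then $\br(K_n) \le b$.

Let $M_n$ be the 3-fold cyclic cover of $S^3$ branched over $K_n$. The preimages $\widetilde V$ and $\widetilde W$ of the two balls are handlebodies. A 3-fold cyclic cover of a sphere with $2w$ branch points is connected and has genus $2w-2$. So the preimage $F$ of $\Sigma$ has genus
\[g=2b-2 \ge 2.\]
Since $\psi$ fixes each puncture, it lifts to a pseudo-Anosov map $\widetilde \psi$ of $F$. The manifold $M_n$ is obtained by gluing $\widetilde W$ to $\widetilde V$ by $\widetilde \psi^n$.

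A {\it meridian} of a handlebody is an essential curve on its boundary that bounds a disk. Following \cite{NS}, we say $\widetilde \psi$ is {\it generic} if its attracting lamination is not a limit in $\PML(F)$ of meridians of $\widetilde V$, and its repelling lamination is not a limit of meridians of $\widetilde W$. The next proof uses a criterion of Kobayashi \cite{Kobayashi}.

\begin{lem}
\label{l:Generic}
The map $\psi$ can be chosen so that $\widetilde \psi$ is generic.
\end{lem}

\begin{proof}
Choose a system $\mathcal P$ of curves on $\Sigma$ that bound disjoint disks in $V \setminus K_0$, and that cut $\Sigma$ into $b$ twice-punctured disks and $b-2$ unpunctured pairs of pants. Consider the projective measured laminations that have positive intersection number with each curve of $\mathcal P$, and whose three intersection numbers with the boundary of each unpunctured pair of pants satisfy the strict triangle inequalities. These form an open set $O_V$. It is non-empty, since it contains any multicurve that meets each curve of $\mathcal P$ twice. Define $O_W$ in the same way.

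The pairs of invariant laminations of pseudo-Anosov maps are dense in $\PML \times \PML$. So we may choose $\psi$ with attracting lamination $\lambda \in O_V$ and repelling lamination in $O_W$. After passing to a power, $\psi$ fixes each puncture.

Each curve of $\mathcal P$ lifts to three meridians of $\widetilde V$. Each unpunctured pair of pants lifts to three pairs of pants. The preimage of a twice-punctured disk is connected, with three boundary curves and Euler characteristic $-1$, so it too is a pair of pants. Thus $\mathcal P$ lifts to a pants decomposition $\widetilde{\mathcal P}$ of $F$ by meridians. The lift $\widetilde \lambda$ satisfies the strict triangle inequalities in every one of these pairs of pants. Indeed, in the preimage of a twice-punctured disk its three intersection numbers are equal and positive.

These inequalities define an open subset of $\PML(F)$, and we claim this subset contains no meridian of $\widetilde V$. Put a meridian in minimal position with respect to $\widetilde{\mathcal P}$. If it misses $\widetilde{\mathcal P}$, then all of its intersection numbers are zero. Otherwise an outermost arc argument shows that it contains an essential arc in some pair of pants with both ends on one boundary curve. Its intersection number with that curve then exceeds the sum of the other two. This proves the claim, so $\widetilde \lambda$ is not a limit of meridians of $\widetilde V$. The same argument applies to the repelling lamination and $\widetilde W$.
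\end{proof}

From now on $\psi$ is as in Lemma \ref{l:Generic}. Let $N$ be the infinite cyclic cover of the hyperbolic mapping torus of $\widetilde \psi$. Let $\rho:N \to \R$ be a lift of the fibration over the circle, and write $F_x=\rho^{-1}(x)$ and $N_L=\rho^{-1}([0,L])$. Namazi and Souto construct metrics on $M_n$ by gluing two hyperbolic handlebodies, whose ends are asymptotically isometric to the ends of $N$. We need two properties of these metrics.

\begin{thm}[\cite{NS}]
\label{t:NS}
Suppose $\widetilde \psi$ is generic, and let $L>0$. For all sufficiently large $n$, the manifold $M_n$ has a Riemannian metric such that
\begin{enumerate}
	\item all sectional curvatures are at most $-1/2$, and
	\item there is a smooth embedding $N_L \to M_n$ that changes the lengths of tangent vectors by a factor of at most 2.
\end{enumerate}
\end{thm}

For the moment fix such $L$ and $n$, with $L$ large. Regard $N_L$ as a subset of $M_n$, with the orientations chosen to agree. Suppose we are also given a triangulation of $M_n$ with compatibly ordered vertices, such as a barycentric subdivision. Replacing each simplex by the corresponding geodesic simplex gives a map $\phi:M_n \to M_n$ that is homotopic to the identity. By the curvature bound, the area of $\phi$ on each triangle and its volume on each tetrahedron are bounded by a universal constant \cite{Gromov}. After a small perturbation we may assume $\phi$ is smooth on each simplex.

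Choose a closed 2-form on the mapping torus whose integral over the fiber is one, and let $\omega$ be its lift to $N$. Since the mapping torus is compact, $\omega$ and $d\rho$ are bounded, and the surfaces $F_x$ have uniformly bounded geometry. The constants implied by the notation $O(\cdot)$ below never depend on $L$ or $n$.

\begin{dfn}
Let $Z \subset M_n$ be a union of tetrahedra. Call $x \in (0,L)$ a {\it regular level} if it is a regular value of $\rho \circ \phi$ on every simplex. For such $x$ let $Z_x=Z \cap \phi^{-1}(F_x)$, with the preimage orientation. The {\it profile} of $Z$ is the function, defined almost everywhere on $[0,L]$, given by
\[f_Z(x)=\int_{Z_x} \phi^* \omega.\]
We measure functions on $[0,L]$ by the norm $\|f\|=\frac{1}{L}\int_0^L |f|$.
\end{dfn}

The profile records how many times $Z$ covers each level of the product region, on average. It is additive in $Z$. Because $\phi$ has degree one,
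\begin{equation}
\label{e:Total}
f_{M_n}=1.
\end{equation}
For a single tetrahedron $\sigma$, the integral of $|f_\sigma|$ is at most the integral of $|\phi^*(d\rho \wedge \omega)|$ over $\sigma \cap \phi^{-1}(N_L)$. The volume bound therefore gives
\begin{equation}
\label{e:Simplex}
\|f_\sigma\|=O(1/L).
\end{equation}

\begin{dfn}
A {\it step} is an integer valued function on an interval that is either constant, or is locally constant apart from a single jump of size one.
\end{dfn}

The next lemma says that a surface of genus at most $2g-2$ has at most one sheet in the product region. Its proof is modeled on the area argument of \cite{HTT}.

\begin{lem}
\label{l:OneSheet}
Let $Z \subset M_n$ be a union of tetrahedra that is a 3-manifold. Suppose $T=\partial Z$ is connected, has genus at most $2g-2$, and consists of at most $a$ triangles. Then there is a step $u$ with
\[\|f_Z-u\|=O(L^{-1/2}),\]
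where the implied constant depends only on $a$ and $N$.
\end{lem}

\begin{proof}
For regular levels $x<y$, let $T_x=T \cap \phi^{-1}(F_x)$ and $T_{xy}=T \cap \phi^{-1}(\rho^{-1}[x,y])$. Since $\omega$ is closed, Stokes' theorem gives
\begin{equation}
\label{e:Stokes}
f_Z(x)-f_Z(y)=\int_{T_{xy}} \phi^*\omega.
\end{equation}
The area of $\phi|T$ is $O(1)$, so any two values of $f_Z$ differ by $O(1)$.

Call a regular level $x$ {\it good} if the total length of $\phi|T_x$ is at most $L^{-1/2}$. By the coarea formula, the levels that are not good have measure $O(L^{1/2})$. When $L$ is large, the closed curves $\phi|T_x$ at a good level bound singular disks in $F_x$ of total area $O(L^{-1/2})$. Capping off $\phi|Z_x$ with these disks gives an integral 2-cycle in $F_x$. Let $u(x) \in \Z$ be its degree. Then
\begin{equation}
\label{e:NearInteger}
f_Z(x)=u(x)+O(L^{-1/2}) \quad \mbox{at every good level } x.
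\end{equation}

\begin{clm}
\label{c:Variation}
If $x<y<z$ are good levels, then
\[|u(x)-u(y)|+|u(y)-u(z)| \le 1.\]
\end{clm}

\begin{proof}
Cap off $T_{xy}$ and $T_{yz}$ with the disks chosen above. This gives closed oriented surfaces $\widehat T_{xy}$ and $\widehat T_{yz}$, mapped into $N$. Compose with a homotopy equivalence $N \to F$, so that each component has a degree, equal to the integral of $\omega$ over it. By (\ref{e:Stokes}), the degrees of the components of $\widehat T_{xy}$ add up to $u(x)-u(y)$. Those of $\widehat T_{yz}$ add up to $u(y)-u(z)$.

The subsurfaces $T_{xy}$ and $T_{yz}$ of $T$ have disjoint interiors. So the genera of all the components of $\widehat T_{xy}$ and $\widehat T_{yz}$ add up to at most $2g-2$. By Kneser's inequality \cite{Kneser}, a component of degree $d \ne 0$ has genus at least $|d|(g-1)+1$. Two components of non-zero degree would have total genus at least $2g$, and one with $|d| \ge 2$ would have genus at least $2g-1$. Hence at most one component has non-zero degree, and that degree is $\pm 1$.
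\end{proof}

By Claim \ref{c:Variation}, the function $u$ is monotone on the set of good levels, and its values differ by at most one. It therefore extends to a step on $[0,L]$ with the same set of values. At good levels we have the estimate (\ref{e:NearInteger}). The other levels have measure $O(L^{1/2})$, and there $|f_Z-u|=O(1)$ almost everywhere. Integrating and dividing by $L$ completes the proof.
\end{proof}

\begin{thm}
\label{t:Barrier}
The numbers $\ell_{2b-2}(K_n)$ tend to infinity with $n$.
\end{thm}

\begin{proof}
Suppose instead that $\ell_{2b-2}(K_n) \le r$ for infinitely many $n$. There are only finitely many ways to arrange at most $r$ cups, caps and boxes. After passing to a subsequence, the knots $K_n$ have $(2b-2)$-presentations that differ only in the braids inside the boxes.

We first build triangulations adapted to these presentations. View a box on $w$ strands as a lens, that is, a ball bounded by two $w$-punctured disks with a common boundary circle. Take the lenses of different boxes to be disjoint. Further disks with the same boundary cut a lens into thinner lenses, each containing at most one crossing of the braid.

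For each $w$, fix a triangulation of the $w$-punctured disk with the punctures among its vertices. For each of the finitely many $w$-strand braids with at most one crossing, fix a triangulation of the lens that has the braid as a subcomplex and restricts to the chosen triangulation on both faces. The complement of the boxes, with its part of the knot, does not depend on $n$. Fix a compatible triangulation of it as well. Assemble these pieces, subdivide barycentrically, and lift to $M_n$. The resulting triangulation has the following properties, with bounds that are independent of $n$.
\begin{enumerate}
	\item The manifold $M_n$ is the union of a set $E$, made of a bounded number of tetrahedra, and the preimages of at most $r$ boxes.
	\item The preimage of a box is a union of {\it layers} $Z_1,\dots,Z_q$, which are the preimages of its thin lenses. Each layer has a bounded number of tetrahedra.
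	\item For $0 \le i<j \le q$, the union $Z_{i+1} \cup \dots \cup Z_j$ is a 3-manifold whose boundary has a bounded number of triangles. This boundary is the 3-fold cyclic cover of a sphere with $2w \le 2(2b-2)$ branch points. So it is connected, of genus $2w-2 \le 2g-2$.
\end{enumerate}

Given a large $L$, choose $n$ in our subsequence so that Theorem \ref{t:NS} applies, and form profiles using this triangulation. By (\ref{e:Simplex}) we have $\|f_E\|=O(1/L)$. It follows from (\ref{e:Total}) that the preimage of some box has a profile of norm at least $1/(2r)$. Let $f_i$ be the profile of the union of the first $i$ layers of this box. Then $f_0=0$, and $\|f_{i+1}-f_i\|=O(1/L)$ by (\ref{e:Simplex}). Set $\delta=1/(8r)$. There are then indices $i<j$ with
\[\|f_i\|=\delta+O(1/L), \qquad \|f_j\|=2\delta+O(1/L).\]
By property (3) and Lemma \ref{l:OneSheet}, each of $f_i$, $f_j$ and $f_j-f_i$ is within $O(L^{-1/2})$ of a step.

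Rescale $[0,L]$ to $[0,1]$, so that $\|\cdot\|$ becomes the $L^1$ norm, and let $L \to \infty$. The steps on $[0,1]$ of norm at most one form a compact subset of $L^1$. So along a subsequence the functions $f_i$ and $f_j$ converge to steps $u$ and $v$, where
\[\|u\|=\delta, \qquad \|v\|=2\delta, \qquad \mbox{and } v-u \mbox{ is a step.}\]
A step of norm $s \in (0,1)$ is, up to sign, the characteristic function of $[0,s]$ or of $[1-s,1]$. Thus $u$ has its jump at $\delta$ or $1-\delta$, and $v$ has its jump at $2\delta$ or $1-2\delta$. These four points are distinct, because $\delta \le 1/8$. Hence $v-u$ has two jumps, which is a contradiction.
\end{proof}

\begin{thm}
\label{t:Main}
Let $b \ge 2$. For all sufficiently large $n$,
\[\br(K_n)=b \qquad \mbox{and} \qquad \sbr(K_n)=3b-1.\]
These knots include infinitely many distinct knot types. In particular, the largest superbridge index of a knot of bridge index $b$ is exactly $3b-1$.
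\end{thm}

\begin{proof}
Let $m=3b-2$ and $k=2b-2$. Then $k \ge 2$, and
\[2m=6b-4<6b-3=3(k+1).\]
By Theorem \ref{t:Barrier}, we have $\ell_k(K_n)>C(m)$ for all large $n$. Theorem \ref{t:Bounded} then shows that $\sbr(K_n)>m$. Combining this with Theorem \ref{t:Upper} and the inequality $\br(K_n) \le b$ gives
\[3b-1 \le \sbr(K_n) \le 3\br(K_n)-1 \le 3b-1.\]
So equality holds throughout. Finally, the knot invariant $\ell_k$ is unbounded on the knots $K_n$, so infinitely many of them are distinct.
\end{proof}

\begin{thebibliography}{AAA+21}

\bibitem[AAA+21]{Adams}
C.~Adams, N.~Agarwal, R.~Allen, T.~Khandhawit, A.~Simons, R.~Winarski, and M.~Wootters.
\newblock Superbridge and bridge indices for knots.
\newblock {\em J. Knot Theory Ramifications}, 30, 2021.

\bibitem[Bac09]{Barriers}
D.~Bachman.
\newblock Barriers to topologically minimal surfaces.
\newblock Preprint, 2009.

\bibitem[ES87]{ES}
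C.~Ernst and D.~W. Sumners.
\newblock The growth of the number of prime knots.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 102:303--315, 1987.

\bibitem[Fan52]{Fan}
K.~Fan.
\newblock A generalization of {T}ucker's combinatorial lemma with topological applications.
\newblock {\em Ann. of Math.}, 56:431--437, 1952.

\bibitem[FLS98]{FLS}
E.~Furstenberg, J.~Li, and J.~Schneider.
\newblock Stick knots.
\newblock {\em Chaos Solitons Fractals}, 9:561--568, 1998.

\bibitem[Gro82]{Gromov}
M.~Gromov.
\newblock Volume and bounded cohomology.
\newblock {\em Inst. Hautes \'Etudes Sci. Publ. Math.}, 56:5--99, 1982.

\bibitem[HTT09]{HTT}
J.~Hass, A.~Thompson, and W.~Thurston.
\newblock Stabilization of {H}eegaard splittings.
\newblock {\em Geom. Topol.}, 13:2029--2050, 2009.

\bibitem[JJ01]{JeonJin}
C.~B. Jeon and G.~T. Jin.
\newblock There are only finitely many 3-superbridge knots.
\newblock {\em J. Knot Theory Ramifications}, 10:331--343, 2001.

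\bibitem[JT11]{JT}
J.~Johnson and M.~Tomova.
\newblock Flipping bridge surfaces and bounds on the stable bridge number.
\newblock {\em Algebr. Geom. Topol.}, 11:1987--2005, 2011.

\bibitem[Kne30]{Kneser}
H.~Kneser.
\newblock Die kleinste {B}edeckungszahl innerhalb einer {K}lasse von {F}l\"achenabbildungen.
\newblock {\em Math. Ann.}, 103:347--358, 1930.

\bibitem[Kob88]{Kobayashi}
T.~Kobayashi.
\newblock Heights of simple loops and pseudo-{A}nosov homeomorphisms.
\newblock In {\em Braids}, volume~78 of {\em Contemp. Math.}, pages 327--338. Amer. Math. Soc., 1988.

\bibitem[Kui87]{Kuiper}
N.~H. Kuiper.
\newblock A new knot invariant.
\newblock {\em Math. Ann.}, 278:193--209, 1987.

\bibitem[Lac04a]{LackenbyAmalgam}
M.~Lackenby.
\newblock The {H}eegaard genus of amalgamated 3-manifolds.
\newblock {\em Geom. Dedicata}, 109:139--145, 2004.

\bibitem[Lac04b]{LackenbyVolume}
M.~Lackenby.
\newblock The volume of hyperbolic alternating link complements.
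\newblock {\em Proc. London Math. Soc.}, 88:204--224, 2004.
\newblock With an appendix by I.~Agol and D.~Thurston.

\bibitem[NS09]{NS}
H.~Namazi and J.~Souto.
\newblock Heegaard splittings and pseudo-{A}nosov maps.
\newblock {\em Geom. Funct. Anal.}, 19:1195--1228, 2009.

\bibitem[PS58]{PS}
G.~P\'olya and I.~J. Schoenberg.
\newblock Remarks on de la {V}all\'ee {P}oussin means and convex conformal maps of the circle.
\newblock {\em Pacific J. Math.}, 8:295--334, 1958.

\end{thebibliography}

\end{document}
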